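\documentclass[12pt]{article}

\title{A Short Proof of the Tight Upper Bound\\ on Acquaintance Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\usepackage[font=sf, labelfont={sf,bf}, margin=1cm]{caption}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\AC}{\mathcal{AC}}

\begin{document}

\maketitle

\begin{abstract}
  In this note we give a short proof of the theorem of Angel and
  Shinkar~\cite{AS} that a connected graph $G$ with $n$ vertices and maximal
  degree $\Delta$ has acquaintance time $\AC(G)\le 20\Delta n$. We color the
  edges of a spanning tree, and swap along whole color classes in a fixed
  periodic order. This gives the better bound $\AC(G)\le 3(\Delta+1)n$. The
  tight estimate $\AC(G)=O(n^{3/2})$ then follows as in~\cite{AS}.
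\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns a process defined by Benjamini et~al.~\cite{BST}. Each
vertex of a finite connected graph $G$ is occupied by one agent, and two agents
\emph{meet} whenever they stand on adjacent vertices. A \emph{round} consists
of picking a matching of $G$ and swapping the two agents on each of its edges.
The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which
every two agents can be made to meet.

For graphs with $n$ vertices, Benjamini et~al.~\cite{BST} showed that
$\AC(G)=O(n^2\log\log n/\log n)$, and gave examples with
$\AC(G)=\Omega(n^{3/2})$. Kinnersley et~al.~\cite{KMP} removed the factor
$\log\log n$. Angel and Shinkar~\cite{AS} closed the gap by proving that
$\AC(G)\le 20\Delta n$, where $\Delta$ is the maximal degree. Their proof marks
one visit to each vertex along the contour of a spanning tree, bounds the gaps
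between the marks, and emulates the odd-even transposition strategy on the
marks. The emulated swaps may collide in the tree, so each round is then split
up by bounding the degrees of a conflict graph and coloring it. Banerjee
et~al.~\cite{BRS} use the same argument for sorting networks, and we know of no
other proof.

Here we prove that $\AC(G)\le 3(\Delta+1)n$ with no contour, no marks and no
collisions to resolve. We split a spanning tree into matchings
$M_0,\dots,M_\Delta$, and repeat $n$ times the sequence of rounds
\[
  M_1,M_0,M_1,\quad M_2,M_1,M_2,\quad \dots,\quad M_0,M_\Delta,M_0 .
\]
The agents then behave as if they were on a path, because adding a leaf to the
tree merely subdivides one edge of that path.

The idea of making a tree imitate a path, by bringing two agents together and
then undoing the auxiliary moves, is taken from~\cite{AS}. Both there and here,
consecutive vertices of the path are at distance at most $3$ in the tree; such
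orderings go back to Sekanina~\cite{Sek}. Our coloring is the usual interval
edge coloring of a tree (see~\cite{AK}) reduced modulo $\Delta+1$, and our
agents travel back and forth as in the odd-even strategy~\cite{AS,Knuth}. The
new observation is that this one coloring supplies both the path and the
schedule. The proof of the theorem relies on no earlier result.

\section{Upper Bound by a Periodic Strategy}\label{sec:main}

Our main result is the following. (The graph with one vertex has acquaintance
time $0$, so we leave it aside.)

\begin{thm}\label{thm:main}
  Every connected graph $G$ with $n\ge2$ vertices and maximal degree $\Delta$
  satisfies $\AC(G)\le 3(\Delta+1)n\le 6\Delta n$.
\end{thm}

\begin{proof}
  Grow a spanning tree of $G$ one leaf at a time, and color its edges with
  residues modulo $\Delta+1$. The first edge gets color $0$. When a leaf is
  attached to a vertex whose newest edge has color $j$, the new edge gets color
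  $j+1$. The at most $\Delta$ edges at a vertex thus have consecutive colors.
  Hence these colors are distinct, and the color following that of the newest
  edge is absent at the vertex. Let $M_j$ be the matching formed by the edges
  of color $j$. Write $M_j(x)$ for the partner of $x$ in $M_j$, with $M_j(x)=x$
  if there is none.

  Let \emph{step $j$} consist of the three rounds $M_{j+1},M_j,M_{j+1}$, and
  define the \emph{link} of an edge $xy\in M_j$ to be the pair
  \[
    \{M_{j+1}(x),\,M_{j+1}(y)\}.
  \]
  In step $j$ the two agents on this link move to $x$ and $y$, meet, swap, and
  end up in each other's places. An agent who is on no link of an edge of $M_j$
  does not move in the middle round, and so returns to its place.

  We claim that at every stage of the growth the links form a path through all
  vertices of the tree (see Figure~\ref{fig:links}). At first there is a single
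  edge, which is its own link. Now attach a leaf $v$ to a vertex $u$ whose
  newest edge $e$ has color $j$. The only change in the matchings is that
  $M_{j+1}$, which missed $u$, now pairs $u$ with $v$. So the only old link
  that changes is that of $e$, which turns from some $\{u,z\}$ into $\{v,z\}$.
  The link of the new edge is $\{u,v\}$, since color $j+2$ is absent at both
  its ends. Thus $v$ is inserted into the path between $u$ and $z$, and the
  claim follows.

  Call the sequence of steps $0,1,\dots,\Delta$ a \emph{period}. Repeat it
  indefinitely, and watch the agents on the path of links. Each link is used
  exactly once per period, so the two links at an inner vertex of the path are
  used alternately, and an agent who arrives by one of them leaves by the
  other. Therefore every agent travels back and forth between the two ends of
  the path. All periods apply the same permutation of the $n$ vertices, so each
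  agent is back at its starting point after at most $n$ periods, and from then
  on repeats its route. It has therefore visited both ends within the first $n$
  periods. To get from one end to the other it must change places with every
  other agent, and hence meet all of them. Since a period has $3(\Delta+1)$
  rounds, the theorem follows.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[
      v/.style={circle,draw,inner sep=0pt,minimum size=6mm},
      lab/.style={fill=white,inner sep=1.5pt,font=\small}]
    \node[v] (a) at (0,0) {$a$};
    \node[v] (b) at (1.6,0) {$b$};
    \node[v] (c) at (-1.6,0) {$c$};
    \node[v] (d) at (0,1.5) {$d$};
    \node[v] (e) at (3.2,0) {$e$};
    \node[v] (f) at (1.6,1.5) {$f$};
    \node[v] (g) at (-3.2,0) {$g$};
    \node[v] (h) at (-3.2,1.5) {$h$};
    \foreach \x/\y/\j in {a/b/0,a/c/1,a/d/2,b/e/1,b/f/2,c/g/2,g/h/3}
      \draw[thick] (\x) -- node[lab] {$\j$} (\y);
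    \foreach \x/\p in {a/-4.9,d/-3.5,g/-2.1,h/-0.7,c/0.7,e/2.1,f/3.5,b/4.9}
      \node[v] (p\x) at (\p,-1.7) {$\x$};
    \foreach \x/\y/\j in {a/d/2,d/g/1,g/h/3,h/c/2,c/e/0,e/f/1,f/b/2}
      \draw[dashed] (p\x) -- node[above,font=\small] {$\j$} (p\y);
  \end{tikzpicture}
  \caption{Top: a tree with $\Delta=3$, grown in alphabetical order, and its
    edge colors. Bottom: its links, each labeled by the step that uses it. The
    last leaf $h$ subdivided the link $\{g,c\}$.}
  \label{fig:links}
\end{figure}

A bound in terms of $n$ alone is deduced from Theorem~\ref{thm:main} exactly as
in~\cite{AS}.

\begin{corollary}\label{cor:uniform}
  Every connected graph $G$ with $n$ vertices has $\AC(G)=O(n^{3/2})$.
\end{corollary}

\begin{proof}
  Benjamini et~al.~\cite{BST} (Claim~5.7 in the 2013 preprint) proved that
  $\AC(G)\le Cn^2/\Delta$ for every connected graph with $n\ge2$ vertices and
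  maximal degree $\Delta$, where $C$ is an absolute constant. Use this if
  $\Delta\ge\sqrt n$, and Theorem~\ref{thm:main} otherwise.
\end{proof}

Note that the same schedule also sorts, in the model of~\cite{BRS} where each
edge of a round carries either a swap or a comparator. Replacing the middle
round of step $j$ by comparators on a subset of $M_j$ performs comparisons
across the corresponding links. So each of the $n$ stages of odd-even
transposition sort~\cite{Knuth} on the path of links takes one period. This
gives a sorting network on $G$ of depth at most $3(\Delta+1)n$, in place of the
$5(4\Delta-3)n$ obtained in~\cite{BRS}.

\end{document}
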